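\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\overset{#1}{\sim}}

\title{A Short Proof of the Structural Characterization\\ of Robinsonian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix is Robinsonian if some simultaneous permutation of its rows and
columns makes the off-diagonal entries weakly decrease away from the diagonal.
Laurent, Seminaroti and Tanigawa proved that this happens exactly when the matrix has
no weighted asteroidal triple. We give a short, self-contained proof of their theorem.
It rests on an exchange property of avoiding paths and on one induction step, in which
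a set is cut into two parts and orders of the parts are concatenated. The same argument
gives a certifying algorithm and proves Tucker's theorem on the consecutive-ones property.
\end{abstract}

\section{Introduction}

\subsection{Background}

Robinson \cite{Rob} proposed to date archaeological deposits by arranging them on a line
so that similarity decreases with distance. To make this precise, let $A$ be a real
symmetric matrix indexed by a finite set $V$. A linear order $\pi$ of $V$ is a
\emph{Robinson ordering} of $A$ if
\begin{equation}\label{eq:rob}
A_{xz}\le \min\{A_{xy},A_{yz}\}\qquad\text{whenever } x\prec_\pi y\prec_\pi z,
\end{equation}
and $A$ is \emph{Robinsonian} if it has such an ordering. For adjacency matrices of
graphs this condition singles out the unit interval graphs \cite{Roberts}.

Polynomial time recognition algorithms were given, among others, by Mirkin and Rodin
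\cite{MR}, Chepoi and Fichet \cite{CF}, Pr\'ea and Fortin \cite{PF}, Laurent and
Seminaroti \cite{LS}, and Carmona, Chepoi, Naves and Pr\'ea \cite{CCNP}. Laurent,
Seminaroti and Tanigawa \cite{LST} determined the obstructions, which they called
weighted asteroidal triples. The purpose of this paper is to give a much simpler proof
of their result. Before stating it we recall its classical counterpart for set families.

\subsection{Structural characterization of interval hypergraphs}

Asteroidal triples go back to the characterization of interval graphs by Lekkerkerker
and Boland \cite{LB}. Tucker \cite{Tucker} found a version for the consecutive-ones
property (see also the survey \cite{Duchet}). Given a family $\mathcal E$ of subsets of
$V$ and $z\in V$, let $G_z$ be the graph on $V\setminus\{z\}$ in which two elements are
adjacent if some member of $\mathcal E$ contains both of them but not $z$.

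\begin{theorem}[Tucker \cite{Tucker}]\label{thm:tucker}
The set $V$ has a linear order in which all members of $\mathcal E$ are intervals if and
only if there are no three distinct elements such that, for each $z$ among them, the
other two are connected in $G_z$.
\end{theorem}

We do not use this theorem. It will come out of our argument in Section~\ref{sec:tucker}.

\subsection{Structural characterization of Robinsonian matrices}

For $z\in V$ let $H_z$ be the graph on $V\setminus\{z\}$ whose edges are the pairs
$\{u,v\}$ with
\[
A_{uv}>\min\{A_{uz},A_{vz}\}.
\]
Its paths are the \emph{paths avoiding $z$} of \cite{LS,LST}. We write $x\av{z}y$ when
$x$ and $y$ belong to the same component of $H_z$. Thus $x\av{z}y$ implies $x,y\ne z$,
we allow $x=y$, and $\av{z}$ is an equivalence relation on $V\setminus\{z\}$.

\begin{definition}[\cite{LST}]
Three distinct elements $x,y,z\in V$ form a \emph{weighted asteroidal triple} of $A$ if
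$x\av{z}y$, $y\av{x}z$ and $z\av{y}x$.
\end{definition}

\begin{theorem}[Laurent, Seminaroti and Tanigawa \cite{LST}]\label{thm:main}
A symmetric matrix is Robinsonian if and only if it has no weighted asteroidal triple.
\end{theorem}

The proof in \cite{LST} contracts homogeneous sets, compares two similarity layer
structures, and recurses on two auxiliary matrices with modified entries. A case analysis
then carries homogeneous sets, triples and orderings back to $A$.

The only other proof we know goes through Theorem~\ref{thm:tucker}. As in \cite{MR},
consider the balls $\{w\}\cup\{u\ne w: A_{wu}\ge\rho\}$. An order in which they are all
intervals is a Robinson ordering, and a ball not containing $z$ is connected in $H_z$
through its center $w$. Hence Theorem~\ref{thm:tucker} implies Theorem~\ref{thm:main},
but this leaves all the work to Tucker's theorem.

Our proof needs no outside result, and none of homogeneous sets, layers or auxiliary
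matrices. We compute the relations $\av{z}$ once, in the whole matrix, and order larger
and larger subsets of $V$ in accordance with them. A single extremal choice tells us
where to cut a subset in two.

Several ingredients have precedents. The graphs $H_z$, the notion of critical element,
and the plan of concatenating two recursively obtained orders come from \cite{LST}.
Cutting and regluing a minimal counterexample is also the method of Halin's proof of the
Lekkerkerker--Boland theorem \cite{Halin}, as presented by Cameron, Ho\`ang and
L\'ev\^eque \cite{CHL}. Choosing a vertex that leaves a largest component is a familiar
way to find simplicial vertices in chordal graphs. We have not compared our argument in
detail with the treatments of Theorem~\ref{thm:tucker} in \cite{Tucker,Duchet}.

\subsection{Organization of the paper}

Section~\ref{sec:prel} contains the exchange property and two definitions.
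Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:appl},
which is not needed for that proof, derives a certifying algorithm, Tucker's theorem,
and the known description of the end points of Robinson orderings.

\section{Preliminary results}\label{sec:prel}

From now on $A$ is fixed. The relations $\av{z}$ always refer to $A$ itself and never to
a submatrix.

\subsection{An exchange property}

\begin{lemma}\label{lem:exchange}
If $x\av{z}y$ and $w\in V$, then $x\av{z}w$ or $x\av{w}y$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $H_z$ containing $x$ and $y$. The claim is clear if $w\in C$
or $w=z$, so assume neither holds. Take an edge $\{u,v\}$ of $H_z$ inside $C$, with its
ends named so that $A_{uv}>A_{uz}$. As $w\notin C$, the pair $\{u,w\}$ is not an edge of
$H_z$. Hence $A_{uw}\le A_{uz}<A_{uv}$, and $\{u,v\}$ is an edge of $H_w$. So $C$ is
connected in $H_w$, which gives $x\av{w}y$.
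\end{proof}

\subsection{Good orders and critical elements}

\begin{definition}
Let $U\subseteq V$. A linear order $\pi$ of $U$ is \emph{good} if there are no
$x\prec_\pi y\prec_\pi z$ with $x\av{y}z$. An element $c\in U$ is \emph{critical in $U$}
if $x\av{c}y$ for all $x,y\in U\setminus\{c\}$.
\end{definition}

The following two facts are immediate from the definitions.
\begin{description}
\item[(C1)] Three distinct elements critical in $U$ form a weighted asteroidal triple.
\item[(C2)] If $c$ is critical in $U$ and $c\in W\subseteq U$, then $c$ is first or last
in every good order of $W$. Since the reverse of a good order is good, we may always
take $c$ to be last.
\end{description}

The next observation is essentially \cite[Lemma 2.4]{LS}.

\begin{lemma}\label{lem:good}
A linear order of $V$ is a Robinson ordering of $A$ if and only if it is good.
\end{lemma}

\begin{proof}
Condition \eqref{eq:rob} says that, for each $y$, no edge of $H_y$ joins an element
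before $y$ to an element after $y$. This holds if and only if no path of $H_y$ does so.
\end{proof}

\section{Structural characterization}\label{sec:main}

\subsection{Main result}

The whole induction step is contained in the following statement, which we prove in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:step}
Let $U\subseteq V$ with $|U|\ge3$, and assume that at most two elements are critical in
$U$. If every proper subset of $U$ has a good order, then so does $U$.
\end{theorem}

\begin{corollary}\label{cor:main}
The set $V$ has a good order if and only if there is no weighted asteroidal triple.
\end{corollary}

\begin{proof}
In any order of $V$, one element of a weighted asteroidal triple lies between the other
two, and then the order is not good. Conversely, if $V$ has no good order, take an
inclusionwise minimal set $U\subseteq V$ with no good order. Clearly $|U|\ge3$. By
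Theorem~\ref{thm:step} three elements are critical in $U$, and by (C1) they form a
weighted asteroidal triple.
\end{proof}

By Lemma~\ref{lem:good}, this corollary is Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:step}}\label{sec:proof}

In this proof, ``critical'' without qualification means critical in $U$. Pick $a\in U$,
critical if possible. Then $U\setminus\{a\}$ contains at most one critical element, and
hence at least one noncritical element. For $y\in U\setminus\{a\}$ let
\[
M_y=\{x\in U: a\av{y}x\}.
\]
Among the noncritical elements of $U\setminus\{a\}$ choose $b$ with $|M_b|$ largest, and
set $M=M_b$ and $N=U\setminus M$. Then
\begin{equation}\label{eq:max}
M_y=M\qquad\text{for every noncritical } y\in N.
\end{equation}
Indeed, for $x\in M$ we have $a\av{b}x$ but not $a\av{b}y$, so $a\av{y}x$ by
Lemma~\ref{lem:exchange}. Thus $M\subseteq M_y$, and equality follows from the choice
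of $b$.

We have $a\in M$ and $b\in N$, and $N\ne\{b\}$ because $b$ is noncritical. Hence
$M\cup\{b\}$ and $N$ are proper subsets of $U$ and have good orders. Now $b$ is critical
in $M\cup\{b\}$, and $N\subseteq U\setminus\{a\}$ contains at most one critical element.
So by (C2) we can choose
\begin{itemize}
\item a good order $(\sigma,b)$ of $M\cup\{b\}$, where $\sigma$ is an order of $M$;
\item a good order $\tau$ of $N$ in which no element other than the last is critical.
\end{itemize}
We claim that the concatenation $\pi=(\sigma,\tau)$ is a good order of $U$. Suppose to
the contrary that $x\prec_\pi y\prec_\pi z$ and $x\av{y}z$.

\medskip\noindent
\textbf{Case 1: $y\in M$.} Then $x\in M$, and $z\notin M$ since $\sigma$ is good. By
Lemma~\ref{lem:exchange}, $x\av{y}b$ or $x\av{b}z$. The first is impossible since
$(\sigma,b)$ is good. The second is impossible since $x\in M_b$ and $z\notin M_b$.

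\medskip\noindent
\textbf{Case 2: $y\in N$.} Then $z\in N$, and $x\notin N$ since $\tau$ is good. As $y$
is not last in $\tau$, it is noncritical, so \eqref{eq:max} gives $x\in M_y$ and
$z\notin M_y$. This contradicts $x\av{y}z$. \qed

\begin{remark}\label{rem:abstract}
Theorem~\ref{thm:step} and Corollary~\ref{cor:main} use the matrix only through
Lemma~\ref{lem:exchange}. They therefore hold for any family of equivalence relations
$\av{z}$ on the sets $V\setminus\{z\}$, $z\in V$, with the exchange property of that lemma.
\end{remark}

\begin{remark}
It matters that avoiding paths may leave the subset being ordered. Take the matrix with
$A_{12}=A_{13}=2$, $A_{23}=A_{24}=A_{34}=1$ and $A_{14}=0$, which appears for another
purpose in \cite{LT}. Only $1$ and $4$ are critical in $V=\{1,2,3,4\}$, and all proper
principal submatrices are Robinsonian. Yet $\{1,2,3\}$ is a weighted asteroidal triple,
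where $2\av{1}3$ holds through the element $4$. So Theorem~\ref{thm:step} would fail for
Robinson orderings of submatrices in place of good orders.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{A certifying algorithm}

The proof is constructive, so it also gives the algorithmic form of the theorem
\cite[Corollary~3.2]{LST}.

\begin{corollary}
Given a symmetric $n\times n$ matrix, one can find a Robinson ordering or a weighted
asteroidal triple in time $O(n^3)$.
\end{corollary}

\begin{proof}
Label the components of all graphs $H_z$, in time $O(n^3)$. Then run the following
procedure, starting with $U=V$. If $|U|\le2$, return any order of $U$. If three elements
are critical in $U$, output them and halt. Otherwise compute $b$, $M$ and $N$ as in
Section~\ref{sec:proof}, recurse on $M\cup\{b\}$ and $N$, and return $(\sigma,\tau)$.

Apart from its recursive calls, a call takes time $O(n^2)$. The sets $M\cup\{b\}$ and
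$N$ have sizes $p,q\ge2$ with $1+(p-2)+(q-2)=|U|-2$. By induction, for $n\ge2$ there are
at most $n-2$ calls on sets with three or more elements.
\end{proof}

\subsection{Recovering the structural characterization of interval hypergraphs}
\label{sec:tucker}

To prove Theorem~\ref{thm:tucker}, define $\av{z}$ by the components of $G_z$ instead of
$H_z$. Let $C$ be a component of $G_z$ and let $w\notin C\cup\{z\}$. An edge of $G_z$
inside $C$ lies in some $E\in\mathcal E$ with $z\notin E$. Then $E\subseteq C$, so
$w\notin E$ and the edge belongs to $G_w$. Hence the exchange property holds.

All members of $\mathcal E$ are intervals of a given order exactly when, for each $y$,
no edge of $G_y$ joins an element before $y$ to an element after $y$, that is, when the
order is good. Theorem~\ref{thm:tucker} now follows from Corollary~\ref{cor:main} and
Remark~\ref{rem:abstract}.

\subsection{End points of Robinson orderings}

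Following \cite{LS}, call $a\in V$ \emph{valid} if there are no $x,y$ with $a\av{x}y$
and $a\av{y}x$. An end point of a Robinson ordering is valid by Lemma~\ref{lem:good}.
The converse is also a consequence of Remark~\ref{rem:abstract}.

\begin{corollary}[Laurent and Seminaroti \cite{LS}]
Every valid element $a$ of a Robinsonian matrix is an end point of some Robinson ordering.
\end{corollary}

\begin{proof}
Enlarge $\av{a}$ so that $V\setminus\{a\}$ is its only class, and keep the other
relations. The statement of Lemma~\ref{lem:exchange} remains true. For $z\ne a$ its
hypothesis is unchanged and its conclusion is weaker. For $z=a$ the first alternative
holds if $w\ne a$ and the second if $w=a$. A new weighted asteroidal triple would have
to contain $a$, which validity excludes. So $V$ has an order that is good for the
enlarged relations, and $a$ is an end point of it by (C2). This order is also good for
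the original relations, hence it is a Robinson ordering.
\end{proof}

\end{document}
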